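\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\ux}{\underline{x}}
\newcommand{\vep}{\varepsilon}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Te}{\mathrm{Term}}
\DeclareMathOperator{\dv}{div}

\title[A short proof of global-in-time mean-field convergence]{A short proof of global-in-time mean-field convergence for Riesz-type diffusive flows}
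\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rosenzweig and Serfaty proved that Brownian particles in $\R^d$ with a repulsive interaction of the type $|x|^{-s}$, $0<s<d-2$, stay close to their mean-field limit in modulated energy for all time, and that the same holds for $-\log|x|$ with a polynomial loss in time. We give a short, self-contained proof under fewer hypotheses on the potential. All terms of the Gronwall relation are collected in one kernel, which is positive semidefinite on neutral bounded densities and bounded below near the diagonal. An elementary smearing lemma transfers this positivity to point charges, up to the fraction of particles with many close neighbors, and the noise keeps that fraction small. The proof needs no renormalized commutator estimate and no dimension extension.
\end{abstract}
\maketitle

\section{Introduction}

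\subsection{The problem}
Let $d\ge3$, $N\ge 2$ and $\sigma>0$. We study the particle system
\begin{equation}\label{eq:SDE}
dx_i^t=\frac1N\sum_{j\ne i}\M\nabla\g(x_i^t-x_j^t)\,dt+\sqrt{2\sigma}\,dW_i^t,\qquad 1\le i\le N,
\end{equation}
started from distinct points $\ux_N^0=(x_1^0,\dots,x_N^0)$ of $\R^d$. The $W_i$ are independent standard Brownian motions, and the constant matrix $\M$ satisfies
\begin{equation}\label{eq:M}
\M\xi\cdot\xi\le0\qquad\forall\xi\in\R^d.
\end{equation}
This covers gradient flows ($\M=-\mathbb I$) as well as conservative flows ($\M$ antisymmetric). The potential $\g$ is modeled on $|x|^{-s}$ for $0<s<d-2$, and on $-\log|x|$ for $s=0$.

For large $N$, the empirical measure $\mu_N^t=\frac1N\sum_i\delta_{x_i^t}$ should follow the solution of
\begin{equation}\label{eq:lim}
\partial_t\mu=-\dv(u\mu)+\sigma\Delta\mu,\qquad u\coloneqq\M\nabla\g*\mu.
\end{equation}
The discrepancy is measured by the \emph{modulated energy} $F_N$, which Duerinckx \cite{Due16} and Serfaty \cite{Ser20} brought to mean-field limits of particle systems. For a symmetric kernel $K$, write
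\begin{equation}
Q[K]\coloneqq\iint_{x\ne y}K(x,y)\,d(\mu_N-\mu)^{\otimes2}(x,y),\qquad F_N(\ux_N,\mu)\coloneqq Q[\g(x-y)].
\end{equation}
Rosenzweig and Serfaty \cite{RS23} bounded $\E|F_N(\ux_N^t,\mu^t)|$ by a multiple of its initial value plus a negative power of $N$. Their bound is uniform in time when $s>0$ and $\g$ is superharmonic. The purpose of this article is to prove their result by a simpler route.

\subsection{Formal idea}
For any $\lambda>0$, It\^o's formula gives
\begin{equation}\label{eq:idea}
\frac{d}{dt}\E F_N\le\lambda\,\E F_N-\E Q[K],\qquad K(x,y)\coloneqq(\lambda\g-2\sigma\Delta\g)(x-y)-(u(x)-u(y))\cdot\nabla\g(x-y).
\end{equation}
The usual approach estimates the parts of $Q[K]$ separately, for every configuration of points. The transport part then requires a \emph{renormalized} commutator estimate. That estimate in turn requires showing that $F_N$ controls both a Sobolev norm of the smeared charges and the energy of close pairs. The diffusion part needs a further argument.

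We keep $K$ in one piece. If $\lambda$ is a large multiple of $\|\mu\|_{L^\infty}^{(s+2)/d}$, then $K$ is bounded below near the diagonal. It also satisfies $\iint K\,d(\nu-\mu)^{\otimes2}\ge0$ for \emph{bounded} probability densities $\nu$, as a dyadic decomposition shows. So it suffices to replace $\mu_N$ by a bounded density without raising the quadratic form by much.

Normalize $\|\mu\|_{L^\infty}=1$, and call a particle \emph{crowded} if the number of its neighbors within distance $2N^{-1/d}$ exceeds a small power of $N$. We spread each uncrowded particle over a ball of radius $N^{-1/d}$, and each crowded particle over a ball of radius $1$. The uncrowded particles produce an almost bounded density, so spreading them costs a negative power of $N$. Spreading the crowded ones costs a multiple of their total mass. Thus
\begin{equation}\label{eq:idea2}
Q[K]\ge-C\big(N^{-\beta}+\text{fraction of crowded particles}\big).
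\end{equation}

Given the positions of the other particles, a particle is crowded only if it lies in a set of small volume. The drift in \eqref{eq:SDE} has nonnegative divergence, and such a diffusion spends little time in sets of small volume. This follows from Nash's energy argument in $\R^{Nd}$. The same argument in $\R^d$ gives $\|\mu^t\|_{L^\infty}\lesssim(\sigma t)^{-d/2}$, which makes $\lambda$ integrable in time when $s>0$.

\subsection{Assumptions on the potential and main results}
Fix $0\le s<d-2$. We assume that $\g\in C^\infty(\R^d\setminus\{0\})$ has the following properties, where $x\neq 0$ and $\xi\ne0$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\g$ is even, and $\g(x)\to\infty$ as $x\to0$.
\item\label{H2} $\Delta\g(x)\le0$ for $|x|<r_0$, for some $r_0\in(0,\infty]$.
\item\label{H3} $|\nabla^{k}\g(x)|\le C_k\big(|x|^{-s-k}+|\log|x||\,\indic_{s=k=0}\big)$ for every $k\ge0$.
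\item\label{H4} $|x||\nabla\g(x)|\le C\g(x)$ for $|x|<r_1$, for some $0<r_1\le\min\{1,r_0\}$.
\item\label{H5} $C^{-1}|\xi|^{s-d}\le\hat\g(\xi)\le C|\xi|^{s-d}$.
\item\label{H6} $\M:\nabla^{2}\g(x)\ge0$, that is, $\dv(\M\nabla\g)(x)\ge0$.
\end{enumerate}
These are contained in assumptions (i)--(vi) and (x) of \cite{RS23}, so every potential admissible there is allowed here. We do not use the doubling condition (vii), the extension condition (viii), or the Calder\'on--Zygmund condition (ix).

Throughout, $\mu\in C([0,\infty);L^1)\cap L^\infty_{\mathrm{loc}}([0,\infty);L^\infty)$ is a family of probability densities solving \eqref{eq:lim} in the sense of distributions, or equivalently in Duhamel form. When $s=0$, we also assume $\int\log(1+|x|)\,d\mu^0<\infty$. The system \eqref{eq:SDE} has a unique global strong solution without collisions (Proposition \ref{prop:Ito}). We abbreviate $F^t\coloneqq F_N(\ux_N^t,\mu^t)$ and set
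\[
\beta\coloneqq\frac{\min\{1,d-s-2\}}{4d^2}.
\]
The next two statements correspond to Theorems 1.1 and 1.2 of \cite{RS23}.

\begin{thm}\label{thm:lin}
Assume \ref{H1}--\ref{H6}. There are constants $A=A(d,s,\g,\M)$ and $C=C(d,s,\g,\M,\sigma,\|\mu^0\|_{L^\infty})$ such that, for all $N\ge2$ and $t\ge0$,
\begin{equation}
\E|F^t|\le C(1+t)^{\frac A\sigma\indic_{s=0}}\big(|F^0|+(1+t)N^{-\beta}\big).
\end{equation}
\end{thm}

For a globally superharmonic potential, the linear factor disappears.

\begin{thm}\label{thm:glob}
If moreover $r_0=\infty$, then with constants of the same kind, for all $N\ge2$ and $t\ge0$,
\begin{equation}
\E|F^t|\le C(1+t)^{\frac A\sigma\indic_{s=0}}\big(|F^0|+N^{-\beta}\big).
\end{equation}
In particular, the bound is uniform in time for $0<s<d-2$.
\end{thm}

\begin{remark}
For $s=0$, the time factor in \cite[Theorem 1.2]{RS23} is printed as $t^{1/\sigma}\log(1+t)$. That exponent has to be read up to a constant. The growth announced in Section 1.2 of that paper and derived in its Section 7.2 is $t^{C/\sigma}$, and changing the unit of time multiplies $\M$ and $\sigma$ by the same number without changing the growth exponent. Theorem \ref{thm:glob} is the statement so read, without the logarithm. Our proof allows any $A>C_0|\M|$, with $C_0=C_0(d,s,\g)$. It therefore gives the printed exponent when $|\M|<1/C_0$. We do not claim $A=1$ for larger $\M$.
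\end{remark}

\begin{remark}
The theorems of \cite{RS23} assert the existence of a positive exponent depending only on $d$ and $s$. We have not optimized $\beta$, and it is smaller than the exponents one can extract from the proofs in \cite{RS23,HRS25}.
\end{remark}

\begin{remark}\label{rem:example}
The last term of \eqref{eq:idea2} cannot be omitted for this class of potentials. Take $d=5$, $s=1$, $\M=-\mathbb I$, write $x=(y,z)\in\R\times\R^4$, and let
\[
\g(x)=(2y^2+|z|^2)^{-1/2},\qquad\text{so that}\qquad-\Delta\g(x)=3|z|^2(2y^2+|z|^2)^{-5/2}.
\]
Then \ref{H1}--\ref{H6} hold with $r_0=\infty$. Let $w=-\Delta\g*\mu$. Place all the particles on a short segment parallel to the $y$-axis on which $w\ge\frac34\max w$. For every $N$,
\[
Q[-\Delta\g(x-y)]=-\frac2N\sum_iw(x_i)+\int w\,d\mu\le-\frac12\max w.
\]
So the diffusion term is not almost nonnegative for every configuration. In particular, \cite[Corollary 5.6]{RS23} fails for this potential: for $s\le d-4$, its proof uses that $-\Delta\g$ is itself superharmonic near the origin, which is not among the stated assumptions. Our proof covers such potentials as well.
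\end{remark}

\subsection{Comparison with prior results}
The proof in \cite{RS23} rests on the coercivity and renormalized commutator estimates of Nguyen, Rosenzweig and Serfaty \cite{NRS22}. It extends the dimension to handle $\Delta\g$ when $s>d-4$, and it reworks these estimates with better dependence on $\|\mu\|_{L^\infty}$ to reach the global bound. The closest later work is that of Hess-Childs, Rosenzweig and Serfaty \cite{HRS25}. They simplify the renormalization, obtain the sharp error $N^{s/d-1}$ in the commutator estimate, and improve the rates of \cite{RS23}. Their argument applies to mixtures of dilates of a Bessel kernel, and it relies on Kato--Ponce commutator estimates and on a dimension extension. Here, Section \ref{sec:ME} and Proposition \ref{prop:crowd} take the place of all these results. The price is a weaker exponent and an essential use of $\sigma>0$.

Other approaches address different settings. Relative entropy and modulated free energy are used in \cite{JW18,BJW19,CRS23} on the torus, and in \cite{DGR26} for gradient flows. The multiscale metric of \cite{NS26} concerns noiseless dynamics on bounded time intervals. The commutator estimate of \cite{LR26} is for a class of kernels that excludes the sub-Coulomb Riesz potentials. See \cite{Ros26} for a survey.

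Several of our ingredients are borrowed. The plan of combining the modulated energy with the decay of $\mu^t$ under \ref{H6}, at a time-dependent length scale, is that of \cite{RS23}. The decay is obtained there by the method of Carlen and Loss \cite{CL95}; we use the older argument of Nash \cite{Nas58}, iterated as in \cite{FS86}. Proposition \ref{prop:comm} is a special case of the unrenormalized estimate of \cite{NRS22}, and our proof of it is a standard paraproduct argument \cite{Bon81,BCD11}. Smearing point charges goes back to Onsager \cite{Ons39}. Radii depending on the particle appear in \cite{Ser20}, where close particles receive \emph{smaller} radii. Controlling close encounters through the entropy dissipation of the $N$-particle law is an idea of Fournier, Hauray and Mischler \cite{FHM14}. What appears to be new is Lemma \ref{lem:smear}, applied to the single kernel $K$, and its combination with that idea.

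\subsection{Organization of article}
Section \ref{sec:pot} decomposes the potential dyadically. Section \ref{sec:mfe} contains Nash's argument and the decay of $\mu^t$. Section \ref{sec:ME} proves the static inequalities, and Section \ref{sec:ev} makes \eqref{eq:idea} and \eqref{eq:idea2} rigorous. Section \ref{sec:N} bounds the fraction of crowded particles. Both theorems are deduced in Section \ref{sec:Gron}.

\subsection{Notation}
We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ when also $Y\lesssim X$. In Section \ref{sec:pot} and Proposition \ref{prop:comm}, constants depend only on $d,s,\g$. Elsewhere they may also depend on $\M,\sigma,\|\mu^0\|_{L^\infty}$, unless we say otherwise. They never depend on $N$, $t$ or $\ux_N^0$.

The Fourier transform is $\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$. The space of continuous functions vanishing at infinity is $C_0(\R^d)$. We fix a smooth probability density $\zeta$ supported in $B(0,1)$ and put $\zeta_r=r^{-d}\zeta(\cdot/r)$.

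Besides textbook real analysis, It\^o calculus, and the classical theory of diffusions with smooth bounded drift, we use only Sobolev's inequality, in the form
\begin{equation}\label{eq:Sob}
\|w\|_{L^{2n/(n-2)}(\R^n)}\le4\|\nabla w\|_{L^2(\R^n)},\qquad w\in H^1(\R^n),\ n\ge3.
\end{equation}
The constant comes from applying $\|v\|_{L^{n/(n-1)}}\le\|\nabla v\|_{L^1}$ to $v=|w|^{2(n-1)/(n-2)}$.

\section{Potential estimates}\label{sec:pot}

Suppose that $\nu\ge0$, $\|\nu\|_{L^1}\le m$ and $\|\nu\|_{L^\infty}\le m\ell^{-d}$. Splitting the convolution at distance $\ell$ gives, for each fixed $0\le\gamma<d$,
\begin{equation}\label{eq:pot}
\big\||\cdot|^{-\gamma}*\nu\big\|_{L^\infty}\lesssim m\ell^{-\gamma}.
\end{equation}
Since $s+2<d$, the functions $\nabla\g$ and $\nabla^2\g$ are locally integrable and are the distributional derivatives of $\g$. Their convolutions with any $f\in L^1\cap L^\infty$ lie in $C_0(\R^d)$. For a probability density $\mu\le\ell^{-d}$, \eqref{eq:pot} yields
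\begin{equation}\label{eq:u}
\|\nabla^k\g*\mu\|_{L^\infty}\lesssim\ell^{-s-k},\qquad k=1,2.
\end{equation}

Let $\phi$ be a radial Schwartz function such that $\hat\phi$ is radially nonincreasing, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. For $j\in\Z$, set
\[
\phi_j\coloneqq2^{jd}\phi(2^j\cdot),\qquad\psi_j\coloneqq\phi_j-\phi_{j-1},\qquad k_j\coloneqq\psi_j*\nabla\g.
\]
Each $\hat\psi_j$ is nonnegative and supported in $2^{j-1}\le|\xi|\le2^{j+1}$, and each $k_j$ is odd. By telescoping,
\begin{equation}\label{eq:LP}
\sum_{|j|\le J}\psi_j*w\to w\quad\text{uniformly as $J\to\infty$, for every }w\in C_0(\R^d).
\end{equation}

\begin{lemma}\label{lem:kj}
For $j\in\Z$ and $1\le r\le\infty$,
\[
\|k_j\|_{L^r}+2^{-j}\|\nabla k_j\|_{L^r}\lesssim2^{j(s+1-d/r)},\qquad\big\||x|k_j\big\|_{L^1}\lesssim2^{j(s-d)}.
\]
\end{lemma}
\begin{proof}
We have $k_j(x)=2^{j(s+1)}(G*\psi_0)(2^jx)$, where $G=2^{-j(s+1)}(\nabla\g)(2^{-j}\cdot)$. It suffices to show that $G*\psi_0$ and its gradient are $O((1+|x|)^{-d-2})$, uniformly in $j$. By \ref{H3}, $|\nabla^kG|\le C_{k+1}|x|^{-s-1-k}$ for all $j$. Use a fixed smooth cutoff to write $G=G'+G''$, where $G'$ is supported in $B(0,2)$ and $G''$ vanishes in $B(0,1)$. Since $G'$ is integrable, $G'*\psi_0$ and its gradient decay rapidly. For the other part, write $G''*\psi_0=(\Delta^dG'')*(\Delta^{-d}\psi_0)$. The first factor is $O((1+|x|)^{-2d-1})$, and the second is Schwartz because $\hat\psi_0$ vanishes near the origin.
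\end{proof}

Call a real function $f\in L^1\cap L^\infty$ \emph{neutral} if $\int f=0$ and, when $s=0$, also $\int\log(2+|x|)|f|<\infty$.

\begin{lemma}\label{lem:energy}
If $f$ is neutral, then
\[
\Ec(f)\coloneqq\int(\g*f)f=\int\hat\g|\hat f|^2\ge0\qquad\text{and}\qquad\int(\Delta\g*f)f\le0.
\]
\end{lemma}
\begin{proof}
First, $\g*f\in C_0(\R^d)$. This is clear for $s>0$. For $s=0$, write $\g*f(x)=\int(\g(x-y)-\g(x))f(y)\,dy$. Considering $|y|\le|x|/2$ and $|y|>|x|/2$ separately, we get from \ref{H3} that, for $|x|\ge2$,
\[
|\g(x-y)-\g(x)|\lesssim\min\{1,|y|/|x|\}\log(2+|y|)+|x-y|^{-1}.
\]
The integral of the right-hand side against $|f(y)|$ tends to $0$ as $|x|\to\infty$.

Fourier inversion gives $\int(\psi_j*\g*f)f=\int\hat\psi_j\hat\g|\hat f|^2$. Sum over $j$, using \eqref{eq:LP} on the left and monotone convergence on the right. The same argument applies to $-\Delta\g$, whose Fourier transform away from the origin is $4\pi^2|\xi|^2\hat\g\ge0$.
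\end{proof}

\section{The mean-field equation}\label{sec:mfe}

\subsection{Drifts with nonnegative divergence}
The following lemma will be used with $n=d$ and with $n=Nd$, so we track the dimension.

\begin{lemma}\label{lem:Nash}
Let $n\ge3$, and let $b:[0,\infty)\times\R^n\to\R^n$ be continuous, with $\dv b\ge0$. Assume that $b$ and all its spatial derivatives are bounded on bounded time intervals. Let $\rho$ solve $\partial_t\rho=-\dv(b\rho)+\sigma\Delta\rho$, starting from a Schwartz probability density. Then, for every convex $\Phi\in C^2([0,\infty))$ with $\Phi(0)=0$,
\begin{equation}\label{eq:convex}
\frac d{dt}\int\Phi(\rho^t)\le-\sigma\int\Phi''(\rho^t)|\nabla\rho^t|^2.
\end{equation}
Moreover,
\begin{equation}\label{eq:Nash}
\|\rho^t\|_{L^\infty}\le\min\Big\{\|\rho^0\|_{L^\infty},\Big(\frac{16n}{\sigma t}\Big)^{n/2}\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
The solution remains a Schwartz probability density, so we may integrate by parts. The drift contributes $-\int(\rho\Phi'(\rho)-\Phi(\rho))\dv b$, which is nonpositive by convexity. This proves \eqref{eq:convex}. In particular, $\|\rho^t\|_{L^q}$ is nonincreasing for $q=1,2,4,\dots$, hence also for $q=\infty$.

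For such a finite $q$, put $w=\rho^q$ and $Y=\|w\|_{L^2}^2$. With $\Phi(z)=z^{2q}$, \eqref{eq:convex} gives $Y'\le-2\sigma\|\nabla w\|_{L^2}^2$. H\"older's inequality and \eqref{eq:Sob} give $Y^{1+2/n}\le16\|\nabla w\|_{L^2}^2\|w\|_{L^1}^{4/n}$. Therefore $(Y^{-2/n})'\ge\frac{\sigma}{4n}\|w\|_{L^1}^{-4/n}$. Since $\|w\|_{L^1}$ is nonincreasing,
\[
\|\rho^{t'+\tau}\|_{L^{2q}}\le\Big(\frac{4n}{\sigma\tau}\Big)^{n/(4q)}\|\rho^{t'}\|_{L^q},\qquad t'\ge0,\ \tau>0.
\]
Apply this successively with $q=2^m$ and $\tau=2^{-m-1}t$, for $m\ge0$. As $\sum2^{-m}=2$ and $\sum(m+1)2^{-m}=4$, the product of the constants is $(16n/(\sigma t))^{n/2}$.
\end{proof}

\subsection{Asymptotic decay}
The natural length scale of $\mu^t$ is
\begin{equation}
\ell_t\coloneqq\max\Big\{\|\mu^0\|_{L^\infty}^{-1/d},\sqrt{\frac{\sigma t}{16d}}\Big\}\sim\sqrt{1+t}.
\end{equation}

\begin{prop}\label{prop:decay}
For all $t\ge0$, we have $\|\mu^t\|_{L^\infty}\le\ell_t^{-d}$.
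\end{prop}
\begin{proof}
On each interval $[0,T]$, the field $u$ is bounded and Lipschitz in space by \eqref{eq:u}, and $\dv u\ge0$ by \ref{H6}. Choose Schwartz probability densities $\rho_m^0\to\mu^0$ in $L^1$ with $\limsup_m\|\rho_m^0\|_{L^\infty}\le\|\mu^0\|_{L^\infty}$. Let $\rho_m$ be the solution in Lemma \ref{lem:Nash} with drift $\zeta_{1/m}*u$. These drifts converge to $u$ uniformly on $[0,T]\times\R^d$, so Duhamel's formula gives
\[
\|\rho_m^t-\mu^t\|_{L^1}\le o(1)+C_T\int_0^t(t-\tau)^{-1/2}\|\rho_m^\tau-\mu^\tau\|_{L^1}\,d\tau,\qquad t\le T.
\]
Hence $\rho_m^t\to\mu^t$ in $L^1$, and \eqref{eq:Nash} passes to the limit.
\end{proof}

\begin{remark}\label{rem:reg}
We record the regularity needed for It\^o's formula. Put $\Lc\coloneqq u^t\cdot\nabla+\sigma\Delta$. The weak form $\frac d{dt}\int\varphi\,d\mu^t=\int\Lc\varphi\,d\mu^t$ holds for bounded $\varphi\in C^2$ with bounded derivatives. When $s=0$, testing with cutoffs of $\log(1+|x|^2)$ shows that the logarithmic moment of $\mu^t$ is locally bounded in time, so $\varphi$ may also grow logarithmically. Use the weak form with translates of $\zeta_{1/m}*\g$, and let $m\to\infty$ by means of \eqref{eq:u}. This gives
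\[
\partial_t(\g*\mu^t)(x)=\int\Lc_y\g(x-y)\,d\mu^t(y),\qquad
\frac d{dt}\int\g*\mu^t\,d\mu^t=\iint(\Lc_x+\Lc_y)\g(x-y)\,d(\mu^t)^{\otimes2}.
\]
These expressions, and $\nabla^k\g*\mu^t$ for $k=1,2$, are continuous in $(t,x)$, because $\mu$ is continuous in time with values in every $L^p$, $p<\infty$.
\end{remark}

\section{Modulated energy and commutator estimates}\label{sec:ME}

Time plays no role in this section. We fix a probability density $\mu$ with $\|\mu\|_{L^\infty}\le\ell^{-d}$, having a logarithmic moment if $s=0$, and we put $u=\M\nabla\g*\mu$.

\subsection{Bounded densities}

\begin{prop}\label{prop:comm}
For every neutral $f$,
\begin{equation}\label{eq:comm}
\Big|\iint(u(x)-u(y))\cdot\nabla\g(x-y)f(x)f(y)\,dx\,dy\Big|\lesssim|\M|\,\ell^{-s-2}\,\Ec(f).
\end{equation}
\end{prop}
\begin{proof}
We may assume $|\M|=1$. Put $u_l=\M k_l*\mu$ and
\[
T_{jl}\coloneqq\iint(u_l(x)-u_l(y))\cdot k_j(x-y)f(x)f(y)\,dx\,dy=2\int f\,u_l\cdot(k_j*f).
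\]
By the second expression and \eqref{eq:LP}, the integral in \eqref{eq:comm} is the limit of $\sum_{|j|,|l|\le J}T_{jl}$.

Let $a=(d-s)/2$. Since $a-1=(d-s-2)/2$ lies in $(0,d/2)$, we can fix $p\in(2,\infty)$ with
\begin{equation}\label{eq:p}
a-1<d/p<d-s-2.
\end{equation}
Let $p'$ be the conjugate exponent. Apply Young's inequality and Lemma \ref{lem:kj}, using either $\|\mu\|_{L^1}=1$ or $\|\mu\|_{L^p}\le\ell^{-d/p'}$. This gives
\[
b_l\coloneqq\|\nabla u_l\|_{L^\infty}+2^{l(1+d/p)}\|u_l\|_{L^p}\lesssim2^{l(s+2)}\min\{1,(2^l\ell)^{-d/p'}\}.
\]
As $d/p'>s+2$ by \eqref{eq:p}, we have $\sum_lb_l\lesssim\ell^{-s-2}$. It remains to show that $\sum_j|T_{jl}|\lesssim b_l\,\Ec(f)$ for each $l$.

Define $f_j$ by $\hat f_j=\hat f\,\indic_{|\xi|\le2^{j+2}}$, and let $c_j=2^{-ja}\|f_j\|_{L^2}$. Summing a geometric series and using \ref{H5} and Lemma \ref{lem:energy}, we find
\begin{equation}\label{eq:cj}
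\sum_jc_j^2\lesssim\int|\xi|^{-2a}|\hat f|^2\lesssim\Ec(f).
\end{equation}
We have $k_j*f=k_j*f_j$, and the Fourier transform of $u_l\cdot(k_j*f)$ is supported in $|\xi|\le2^{\max\{j,l\}+2}$. Hence
\[
T_{jl}=2\int f_{\max\{j,l\}}\,u_l\cdot(k_j*f_j).
\]
If $j\ge l$, we may thus replace $f$ by $f_j$ in the double integral defining $T_{jl}$, and
\[
|T_{jl}|\le\|\nabla u_l\|_{L^\infty}\big\||x|k_j\big\|_{L^1}\|f_j\|_{L^2}^2\lesssim b_lc_j^2.
\]
If $j<l$, the inequalities of H\"older and Young give
\[
|T_{jl}|\le2\|f_l\|_{L^2}\|u_l\|_{L^p}\|k_j\|_{L^{p'}}\|f_j\|_{L^2}\lesssim b_l\,2^{-(l-j)(1-a+d/p)}c_jc_l.
\]
By \eqref{eq:p} and \eqref{eq:cj}, both bounds sum over $j$ to $O(b_l\,\Ec(f))$.
\end{proof}

\subsection{Point charges}
Let $x_1,\dots,x_N$ be distinct. From now on,
\begin{equation}\label{eq:param}
\theta\coloneqq\tfrac12\min\{1,d-s-2\},\qquad\vep\coloneqq N^{-1/d},\qquad\Lambda\coloneqq\vep^{-\theta/2}.
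\end{equation}
Note that $\vep\le\vep^{\theta/2}\le N^{-\beta}$ and $\Lambda^{-2/d}=N^{-2\beta}$.

Given radii $\eta_i>0$, let $\nu_i$ be the uniform probability density on $B(x_i,\eta_i)$, and let $\nu=\frac1N\sum_i\nu_i$. We only consider symmetric kernels for which the integrals below converge absolutely. Expanding both quadratic forms gives
\begin{equation}\label{eq:expand}
Q[K]=\iint K\,d(\nu-\mu)^{\otimes2}-\Te_1-\Te_2-\Te_3,
\end{equation}
where
\begin{align*}
\Te_1&\coloneqq\frac1{N^2}\sum_i\iint K(x,y)\,d\nu_i(x)\,d\nu_i(y),\\
\Te_2&\coloneqq\frac1{N^2}\sum_{i\ne j}\iint\big(K(x,y)-K(x_i,x_j)\big)\,d\nu_i(x)\,d\nu_j(y),\\
\Te_3&\coloneqq\frac2N\sum_i\iint\big(K(x_i,y)-K(x,y)\big)\,d\nu_i(x)\,d\mu(y).
\end{align*}
Our first use of \eqref{eq:expand} is Onsager's classical lower bound. It serves only to pass from $F_N$ to $|F_N|$ and to exclude collisions.

\begin{lemma}\label{lem:Ons}
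Suppose that $\|\mu\|_{L^\infty}\le\|\mu^0\|_{L^\infty}$. Then $F_N(\ux_N,\mu)\ge-C\vep$. For fixed $N$, we have $F_N(\ux_N,\mu)\to\infty$ as $\min_{i\ne j}|x_i-x_j|\to0$, uniformly in $\ux_N$ and $\mu$.
\end{lemma}
\begin{proof}
Take $K=\g(x-y)$, and take all radii equal to $\eta=\vep r_1/8$. Let $\g_\eta$ be $\g$ averaged twice over balls of radius $\eta$. For $|z|<r_1/2$, superharmonicity gives $\g_\eta(z)\le\g(z)$. For $|z|\ge r_1/2$, \ref{H3} gives $|\g_\eta(z)-\g(z)|\lesssim\vep$. These two facts bound $\Te_2$. Next, $\Te_1\lesssim\vep^{-s-1}/N\le\vep$, because $|\g(z)|\lesssim|z|^{-s-1}$ for $|z|\le1$. Finally, $\Te_3\le2\eta\|\nabla\g*\mu\|_{L^\infty}\lesssim\vep$. Since $\Ec(\nu-\mu)\ge0$, we obtain
\[
F_N(\ux_N,\mu)\ge\frac1{N^2}\sum_{i\ne j}(\g-\g_\eta)_+(x_i-x_j)-C\vep.
\]
Both claims follow, the second from \ref{H1} and the local boundedness of $\g_\eta$.
\end{proof}

The second use of \eqref{eq:expand} is the key step of the proof. Say that the particle $i$ is \emph{crowded at scale $\ell$} if
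\[
\#\{j\ne i:|x_i-x_j|<2\vep\ell\}>\Lambda,
\]
and let $\chi_\ell(\ux_N)\in[0,1]$ be the fraction of such particles.

\begin{lemma}\label{lem:smear}
Let $K$ be symmetric and $C^1$ off the diagonal. Write $r=|x-y|/\ell$, and suppose that for some $B>0$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Ka} $\ell|\nabla K(x,y)|\le B(1+r^{-s-3})$ for all $r>0$;
\item\label{Kb} $-B\le K(x,y)\le Br^{-s-2}$ for $0<r\le6$;
\item\label{Kc} $\iint K(x,y)f(x)f(y)\,dx\,dy\ge0$ for every neutral $f$.
\end{enumerate}
Then $Q[K]\ge-CB\big(N^{-\beta}+\chi_\ell(\ux_N)\big)$, with $C=C(d,s)$.
\end{lemma}
\begin{proof}
By scaling, assume $\ell=B=1$, and write $\chi=\chi_1(\ux_N)$. Let $\omega(z)=1+|z|^{-s-2-\theta}$, and note that $s+2+\theta<d$. We claim the following one-sided estimate for off-diagonal pairs:
\begin{equation}\label{eq:onesided}
K(x',y')-K(x,y)\le C\eta^\theta\omega(x'-y')\qquad\text{whenever }|x-x'|,|y-y'|\le\eta\le1.
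\end{equation}
Put $r'=|x'-y'|$. If $r'\ge4\eta$, the two variables stay at distance at least $r'/2$ along the segment joining the pairs. By \ref{Ka}, the difference is then at most $C\eta(1+r'^{-s-3})$, and we use $\eta/r'\le(\eta/r')^\theta$. If $r'<4\eta$, then \ref{Kb} applies to both pairs. The difference is then at most $r'^{-s-2}+1\lesssim\eta^\theta r'^{-s-2-\theta}$. This proves \eqref{eq:onesided}.

Choose $\eta_i=1$ if $i$ is crowded, and $\eta_i=\vep$ otherwise. Split $\nu=\nu'+\nu''$ into its uncrowded and crowded parts. Any point lies in at most $\Lambda+1$ of the balls around uncrowded particles, since their centers are then within $2\vep$ of one another. As $N\vep^d=1$, this gives $\nu'\lesssim\Lambda$. The part $\nu''$ has mass $\chi$ and density $O(\chi)$. By \eqref{eq:pot},
\[
\omega*\nu'\lesssim\Lambda,\qquad\omega*\nu''\lesssim\chi,\qquad\omega*\mu\lesssim1.
\]

For $\Te_1$, use \ref{Kb}. For $\Te_2$, use \eqref{eq:onesided} with $\eta=\vep$ if both particles are uncrowded, and with $\eta=1$ otherwise. For $\Te_3$, use \eqref{eq:onesided} with $\eta=\eta_i$. We find
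\begin{align*}
\Te_1&\le C\vep^{-s-2}/N\le C\vep^\theta,\\
\Te_2&\le C\vep^\theta\int\omega*\nu'\,d\nu'+C\int\omega*\nu''\,d\nu\le C(\vep^\theta\Lambda+\chi),\\
\Te_3&\le\frac CN\sum_i\eta_i^\theta\,(\omega*\mu)(x_i)\le C(\vep^\theta+\chi).
\end{align*}
Since $\vep^\theta\Lambda=\vep^{\theta/2}\le N^{-\beta}$ and $\nu-\mu$ is neutral, the lemma follows from \eqref{eq:expand} and \ref{Kc}.
\end{proof}

\section{Evolution of the modulated energy}\label{sec:ev}

Fix $A>C_0|\M|$, where $C_0=C_0(d,s,\g)$ is chosen in the next proof, and set
\[
\lambda_t\coloneqq\frac{A}{16d}\,\ell_t^{-s-2},\qquad\Gamma_t\coloneqq\int_0^t\lambda_\tau\,d\tau.
\]
For $s>0$, $\lambda$ is integrable on $[0,\infty)$. For $s=0$, $\lambda_t=A/(\sigma t)$ once $t$ is large. Hence
\begin{equation}\label{eq:Gamma}
e^{\Gamma_t}\sim(1+t)^{\frac A\sigma\indic_{s=0}}.
\end{equation}
Let $K^t$ be the kernel in \eqref{eq:idea} with $\lambda=\lambda_t$ and $u=u^t$, that is,
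\[
K^t(x,y)=\lambda_t\g(x-y)-(\Lc_x+\Lc_y)\g(x-y).
\]
We apply Lemma \ref{lem:smear} at the scale
\[
L_t\coloneqq\begin{cases}\ell_t,&r_0=\infty,\\ \ell_0,&r_0<\infty.\end{cases}
\]

\begin{lemma}\label{lem:K}
For every $t\ge0$ and every configuration $\ux_N$ of distinct points, the form $Q$ associated with $\ux_N$ and $\mu^t$ satisfies
\begin{equation}\label{eq:R}
-Q[K^t]\le\Rc^t(\ux_N)\coloneqq CL_t^{-s-2}\log(2+L_t)\big(N^{-\beta}+\chi_{L_t}(\ux_N)\big).
\end{equation}
In particular, $\Rc^t\lesssim1$.
\end{lemma}
\begin{proof}
Write $L=L_t$, $z=x-y$ and $r=|z|/L$. Since $\ell_0\le L\le\ell_t$, Proposition \ref{prop:decay} gives $\mu^t\le L^{-d}$. We check the hypotheses of Lemma \ref{lem:smear} with $\ell=L$ and $B=CL^{-s-2}\log(2+L)$.

If $C_0$ is large, \ref{Kc} follows from Lemma \ref{lem:energy} and from Proposition \ref{prop:comm} with $\ell=\ell_t$. By \ref{H3} and \eqref{eq:u},
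\begin{align*}
|\nabla K^t|&\lesssim|z|^{-s-3}+L^{-s-2}|z|^{-s-1},\\
|K^t|&\lesssim|z|^{-s-2}+L^{-s-2}\big(|z|^{-s}+|\log|z||\,\indic_{s=0}\big).
\end{align*}
Substituting $|z|=rL$ and using $L\ge\ell_0$ gives \ref{Ka} and the upper bound in \ref{Kb}.

For the lower bound, \eqref{eq:u} gives, with $C_1=C_1(d,s,\g)$,
\[
K^t(x,y)\ge-2\sigma\Delta\g(z)+\ell_t^{-s-2}\Big(\frac A{16d}\,\g(z)-C_1|\M||z||\nabla\g(z)|\Big).
\]
The first term is nonnegative if $r_0=\infty$. If $r_0<\infty$, it is bounded below by a constant, which suffices because then $L=\ell_0$. The expression in parentheses is nonnegative for $|z|<r_1$ by \ref{H4}, provided $C_0$ is large. For $r_1\le|z|\le6L$, it is at least $-C\log(2+L)$ by \ref{H3}.
\end{proof}

\begin{prop}\label{prop:Ito}
The system \eqref{eq:SDE} has a unique global strong solution, and almost surely no two particles collide. For all $t\ge0$,
\begin{equation}\label{eq:Gron}
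\E|F^t|\le e^{\Gamma_t}\Big(|F^0|+\int_0^te^{-\Gamma_\tau}\,\E\Rc^\tau(\ux_N^\tau)\,d\tau\Big)+CN^{-\beta}.
\end{equation}
\end{prop}
\begin{proof}
Let $\tau_m$ be the first time at which two particles are within distance $1/m$. On configurations with all distances at least $1/m$, the drift agrees with a bounded Lipschitz field. So there is a unique strong solution up to time $\lim_m\tau_m$.

By Remark \ref{rem:reg}, the function
\[
F_N(\ux_N,\mu^t)=\frac1{N^2}\sum_{i\ne j}\g(x_i-x_j)-\frac2N\sum_i\g*\mu^t(x_i)+\int\g*\mu^t\,d\mu^t
\]
is $C^1$ in $t$ and $C^2$ in $\ux_N$ away from collisions, and
\[
\Big(\partial_t+\sum_i\Lc_{x_i}\Big)F_N=Q[(\Lc_x+\Lc_y)\g(x-y)]=\lambda_tF_N-Q[K^t].
\]
Put $e_i=\frac1N\sum_{j\ne i}\nabla\g(x_i-x_j)-\nabla\g*\mu^t(x_i)$. Then $\nabla_{x_i}F_N=\frac2Ne_i$, and the drift of $x_i$ is $u^t(x_i)+\M e_i$. It\^o's formula therefore reads
\[
dF^t=\Big(\lambda_tF^t-Q[K^t]+\frac2N\sum_i\M e_i\cdot e_i\Big)dt+\frac{2\sqrt{2\sigma}}N\sum_ie_i\cdot dW_i^t.
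\]
The $e_i$ are bounded up to time $\tau_m$, so the stopped stochastic integral is a martingale. By \eqref{eq:M} and Lemma \ref{lem:K},
\begin{equation}\label{eq:stopped}
\E\big(e^{-\Gamma_{t\wedge\tau_m}}F^{t\wedge\tau_m}\big)\le F^0+\E\int_0^{t\wedge\tau_m}e^{-\Gamma_\tau}\Rc^\tau(\ux_N^\tau)\,d\tau.
\end{equation}
The right-hand side is at most $F^0+Ct$. By Lemma \ref{lem:Ons}, $F^{t\wedge\tau_m}\ge-C\vep$, and on $\{\tau_m\le t\}$ this variable exceeds a deterministic number that tends to infinity with $m$. Hence $\Pb(\tau_m\le t)\to0$, which proves the first assertion. Now apply Fatou's lemma in \eqref{eq:stopped}, and use $|F^t|\le F^t+2C\vep$.
\end{proof}

\section{\texorpdfstring{$N$}{N}-particle dynamics}\label{sec:N}

It remains to show that, on average in time, few particles are crowded.

\begin{prop}\label{prop:crowd}
For all $T\ge0$,
\begin{equation}
\int_0^TL_t^{-2}\,\E\chi_{L_t}(\ux_N^t)\,dt\lesssim N^{-\beta}\log(2+T)+|F^0|.
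\end{equation}
\end{prop}
\begin{proof}
Set $R=N(1+T)^2(1+|F^0|)$. Let $U\subset(\R^d)^N$ be the open set of configurations whose particles all lie in $\bigcup_jB(x_j^0,2R)$. Then $|U|\le(CNR^d)^N$. Only $\log R$ will enter the final bound, so this crude localization is enough.

\smallskip
\emph{Step 1: localization.} We show that
\begin{equation}\label{eq:tight}
\Pb(\ux_N^t\notin U)\lesssim1/R,\qquad t\le T.
\end{equation}
Let $S^t=N^{-2}\sum_{i\ne j}|x_i^t-x_j^t||\nabla\g(x_i^t-x_j^t)|$. If $s=0$, then $S^t\lesssim1$. If $s>0$, then \ref{H3} and \ref{H4} give $|z||\nabla\g(z)|\le C\g(z)+C'$ for all $z\ne0$. Since $\|\g*\mu^t\|_{L^\infty}\lesssim1$, it follows that $S^t\lesssim1+|F^t|$. By \eqref{eq:Gron}, in both cases $\E S^t\lesssim1+t+|F^0|$.

Let $V$ be the convolution of $\zeta_R$ with the indicator of the complement of $\bigcup_jB(x_j^0,R)$. Then $V\ge0$, $V(x_j^0)=0$, $|\nabla^2V|\lesssim R^{-2}$, and $V=1$ outside $\bigcup_jB(x_j^0,2R)$. Because $\nabla\g$ is odd, the drift of $\sum_iV(x_i^t)$ equals
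\[
\frac1{2N}\sum_{i\ne j}\big(\nabla V(x_i^t)-\nabla V(x_j^t)\big)\cdot\M\nabla\g(x_i^t-x_j^t)+\sigma\sum_i\Delta V(x_i^t)=O\big(NR^{-2}(1+S^t)\big).
\]
Thus $\Pb(\ux_N^t\notin U)\le\E\sum_iV(x_i^t)\lesssim NR^{-2}T(1+T+|F^0|)\le1/R$.

\smallskip
\emph{Step 2: dissipation.} Let $\ux_{N,m}$ solve \eqref{eq:SDE} with $\g$ replaced by $\zeta_{1/m}*\g$. Use the same Brownian motions, and start from $\ux_N^0+Z/m$, where $Z$ is an independent standard Gaussian vector. The drift of this system in $\R^{Nd}$ is bounded with all its derivatives, and its divergence is nonnegative by \ref{H6}. So Lemma \ref{lem:Nash} applies to the density $\rho^t$ of $\ux_{N,m}^t$. Set
\[
\kappa\coloneqq\frac1{R|U|},\qquad\Phi(z)\coloneqq(z+\kappa)\log(1+z/\kappa)-z,\qquad w\coloneqq\sqrt{\rho+\kappa}-\sqrt\kappa.
\]
Then $w^t\in H^1(\R^{Nd})$, and
\[
0\le\Phi(z)\le z\log(1+z/\kappa),\qquad\Phi''(\rho)|\nabla\rho|^2=4|\nabla w|^2,\qquad\rho\le2w^2+\kappa.
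\]
Let $t_0=1/N$. By \eqref{eq:Nash}, $\|\rho^{t_0}\|_{L^\infty}\le(16dN^2/\sigma)^{Nd/2}$. Integrating \eqref{eq:convex} from $t_0$, and using $2\le N\le R$, we get
\begin{equation}\label{eq:Fisher}
4\sigma\int_{t_0}^\infty\|\nabla w^t\|_{L^2}^2\,dt\le\log\big(1+R|U|\,\|\rho^{t_0}\|_{L^\infty}\big)\lesssim N\log R.
\end{equation}

\smallskip
\emph{Step 3: crowded positions have small volume.} Fix $L>0$, an index $i$, and the points $x_j$ for $j\ne i$. Let $E\subset\R^d$ be the set of positions $x_i$ for which $i$ is crowded at scale $L$. Each point of $E$ lies in more than $\Lambda$ of the balls $B(x_j,2\vep L)$, so
\[
|E|\lesssim N(\vep L)^d/\Lambda=L^d/\Lambda.
\]
By H\"older's inequality and \eqref{eq:Sob} in the variable $x_i$,
\[
\int_Ew^2\,dx_i\le16|E|^{2/d}\int_{\R^d}|\nabla_{x_i}w|^2\,dx_i\lesssim L^2N^{-2\beta}\int_{\R^d}|\nabla_{x_i}w|^2\,dx_i.
\]
Integrate in the other variables and average over $i$. Since $\rho\le2w^2+\kappa$, we obtain
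\[
\int_U\chi_L\,\rho^t\le CL^2N^{-2\beta-1}\|\nabla w^t\|_{L^2}^2+\frac1R.
\]
Take $L=L_t$, divide by $L_t^2\ge\ell_0^2$, and integrate in time. We use \eqref{eq:Fisher} for $t\ge t_0$, the bound $\chi_L\le1$ for $t\le t_0$, and $T/R\le1/N$. The result, uniformly in $m$, is
\begin{equation}\label{eq:crowdm}
\int_0^TL_t^{-2}\,\E\big[(\indic_U\chi_{L_t})(\ux_{N,m}^t)\big]\,dt\lesssim N^{-2\beta}\log R.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} By Proposition \ref{prop:Ito}, almost every path of $\ux_N$ stays at positive distance from the collision set on $[0,T]$. Near such a path, the drift of \eqref{eq:SDE} is Lipschitz, and the regularized drifts converge to it uniformly. The noise cancels in $\ux_{N,m}-\ux_N$, so Gronwall's lemma gives $\ux_{N,m}\to\ux_N$ uniformly on $[0,T]$, almost surely. The function $\indic_U\chi_L$ is lower semicontinuous. By Fatou's lemma, \eqref{eq:crowdm} therefore holds with $\ux_N$ in place of $\ux_{N,m}$. By \eqref{eq:tight}, removing $\indic_U$ costs $O(T/R)=O(1/N)$. Finally, $N^{-2\beta}\log R\lesssim N^{-\beta}\log(2+T)+|F^0|$.
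\end{proof}

\section{Gronwall argument}\label{sec:Gron}

In view of \eqref{eq:Gamma} and \eqref{eq:Gron}, it remains to estimate
\[
I_t\coloneqq\int_0^te^{-\Gamma_\tau}\,\E\Rc^\tau(\ux_N^\tau)\,d\tau.
\]

\subsection{Linear-in-time estimates}
Let $r_0<\infty$, so that $L_t=\ell_0$. By \eqref{eq:R} and Proposition \ref{prop:crowd},
\[
I_t\lesssim tN^{-\beta}+\int_0^t\E\chi_{\ell_0}(\ux_N^\tau)\,d\tau\lesssim(1+t)N^{-\beta}+|F^0|.
\]
This proves Theorem \ref{thm:lin}, since \ref{H2} with $r_0=\infty$ implies \ref{H2} with $r_0=1$. \qed

\subsection{Global-in-time estimates}
Let $r_0=\infty$, so that $L_t=\ell_t\sim\sqrt{1+t}$. Put $q(t)=\ell_t^{-2}\big(N^{-\beta}+\E\chi_{\ell_t}(\ux_N^t)\big)$. Proposition \ref{prop:crowd} gives
\[
\int_0^Tq(t)\,dt\lesssim\big(N^{-\beta}+|F^0|\big)\log(2+T).
\]
Let $\gamma=s/4$ if $s>0$, and $\gamma=A/(2\sigma)$ if $s=0$. In both cases $\gamma>0$, and by \eqref{eq:Gamma} and \eqref{eq:R},
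\[
e^{-\Gamma_t}\,\E\Rc^t(\ux_N^t)=Ce^{-\Gamma_t}\ell_t^{-s}\log(2+\ell_t)\,q(t)\lesssim(1+t)^{-\gamma}q(t).
\]
Splitting the time axis into the intervals on which $2^m\le1+t<2^{m+1}$, we conclude that
\[
\sup_{t\ge0}I_t\lesssim\big(N^{-\beta}+|F^0|\big)\sum_{m\ge0}(m+1)2^{-\gamma m}\lesssim N^{-\beta}+|F^0|.
\]
This proves Theorem \ref{thm:glob}. \qed

\end{document}
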